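\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Ilias--Makhoul inequality]{A short proof of the Ilias--Makhoul universal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{eigenvalues, universal inequalities, commutators, sum rules, polyharmonic operator}
\subjclass[2020]{35P15; 47A75}

\begin{abstract}
Ilias and Makhoul proved an abstract inequality involving the eigenvalues of a self-adjoint operator, two auxiliary families of operators and two weight functions. We derive it, in full generality, from Parseval's identity and a single application of the Cauchy--Schwarz inequality. No trial vector, variational principle or free parameter is used. We also show that their condition on the weights is necessary and that their constant is optimal.
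\end{abstract}

\maketitle

\section{Introduction}

Given a smooth bounded domain $\Omega\subset\R^n$ with outer normal $\nu$ and an integer $l\ge1$, let $0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of
\begin{equation}\label{pol}
\begin{cases}
(-\Delta)^l u=\lambda u &\text{in }\Omega,\\
u=\partial_\nu u=\dots=\partial_\nu^{\,l-1}u=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
An inequality between these numbers is called universal when $\Omega$ does not enter into it. We first recall the main examples.

For $l=1$, the gap estimate of Payne, P\'olya and Weinberger \cite{PPW} was sharpened by Hile and Protter \cite{HP} in 1980, and in 1991 by Yang \cite{Yang}, whose bound is
\begin{equation}\label{yang}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\end{equation}
For arbitrary $l$, write $C_{n,l}=4l(2l+n-2)/n^2$. In 1990, Hook \cite{Hook} and Chen and Qian \cite{CQ} found
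\begin{equation}\label{hook}
k^2\le C_{n,l}\bigg(\sum_{i=1}^k\lambda_i^{\frac{l-1}{l}}\bigg)\bigg(\sum_{i=1}^k\frac{\lambda_i^{1/l}}{\lambda_{k+1}-\lambda_i}\bigg).
\end{equation}
Following the work of Cheng and Yang \cite{CY} on the case $l=2$, Wu and Cao \cite{WC} obtained in 2007
\begin{equation}\label{wucao}
\bigg(\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\bigg)^2\le C_{n,l}
\bigg(\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^{\frac12}\lambda_i^{\frac{l-1}{l}}\bigg)
\bigg(\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^{\frac12}\lambda_i^{\frac1l}\bigg).
\end{equation}
Cheng, Ichikawa and Mametsuka \cite{CIM} then extended \eqref{yang} to every $l$:
\begin{equation}\label{cim}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le C_{n,l}\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\end{equation}

Abstract versions of \eqref{yang}, in terms of commutators, are due to Harrell and Stubbe \cite{HS1}, Levitin and Parnovski \cite{LP}, and Ashbaugh and Hermi \cite{AH}. In 2010, Ilias and Makhoul \cite[Theorem 2.1]{IM} found one abstract inequality from which \eqref{yang}--\eqref{cim} all follow. It is stated below as Theorem \ref{main}. Its case $f=g=1$ is an earlier result of Ashbaugh and Hermi, building on \cite{Hook} (see the account in \cite[Section 1]{IM}). The later papers \cite{IM2,HN,HX} quote the theorem as a tool, and we know of no proof other than the original one.

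That proof applies the Rayleigh--Ritz principle to projected trial vectors. It estimates separately the components along the first $k$ eigenvectors and those orthogonal to them, using two weighted arithmetic--geometric mean inequalities tied together by a free parameter. The parameter is then removed by a discriminant argument, which needs a further discussion of signs.

The aim of this note is to show that all these steps can be dropped. The point is that the hypothesis on the weights, which concerns pairs of eigenvalues below $\lambda_{k+1}$, holds for \emph{all} pairs of eigenvalues once the weights are extended by zero. The two kinds of components then need not be distinguished, and the theorem is the Cauchy--Schwarz inequality for the matrix entries of the auxiliary operators.

The tools are classical. Expanding commutators in an eigenbasis and symmetrizing in the two indices is the sum rule method of \cite{HS1,LP,HS2}, where it is applied with a single family of auxiliary operators. The truncated weight $(z-x)_+^2$ appears in that setting in \cite{HS3}, and the symmetrization over $i,j\le k$ is also a step in \cite{IM}. Bounding a commutator by a double commutator and a norm, through Cauchy--Schwarz in the eigenbasis, is the mechanism of Bogoliubov's inequality in statistical mechanics, where the weights are Boltzmann factors; see Mermin and Wagner \cite{MW}. Our contribution is the observation \eqref{pair}, which brings the whole theorem within reach of that mechanism.

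Section \ref{sec:abs} contains the proof and a converse. In Section \ref{sec:poly} we recall how \eqref{yang}--\eqref{cim} follow.

\section{The abstract inequality}\label{sec:abs}

We start with the class of weights introduced in \cite{IM}.

\begin{definition}\label{def}
For $\lambda>0$ and positive functions $f,g$ on $]0,\lambda[$, set
\[
h(x)=\frac{f(x)^2}{g(x)(\lambda-x)}.
\]
We write $(f,g)\in\Im_\lambda$ if, for all $x,y\in\,]0,\lambda[$,
\begin{equation}\label{cond}
\big(f(x)-f(y)\big)^2\le\big(g(x)-g(y)\big)(y-x)\big(h(x)+h(y)\big).
\end{equation}
\end{definition}

For $x\ne y$ this is the condition of \cite[Definition 2.1]{IM} multiplied by $(x-y)^2$, and for $x=y$ it is trivial.

Throughout, $\mathcal H$ is a complex Hilbert space and $[A,B]=AB-BA$.

\begin{theorem}[Ilias--Makhoul]\label{main}
Let $A$ be a self-adjoint operator in $\mathcal H$ with domain $\mathcal D$, bounded below and with discrete spectrum $\lambda_1\le\lambda_2\le\cdots$, and let $(u_i)$ be an orthonormal basis with $Au_i=\lambda_iu_i$. For $p=1,\dots,n$, let $T_p$ be a skew-symmetric operator on $\mathcal D$, and let $B_p$ be a symmetric operator whose domain contains $\mathcal D$ and $T_p(\mathcal D)$, with $B_p(\mathcal D)\subset\mathcal D$. If $\lambda_{k+1}>\lambda_k$ and $(f,g)\in\Im_{\lambda_{k+1}}$, then
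\begin{multline}\label{ineq}
\bigg(\sum_{i=1}^k\sum_{p=1}^nf(\lambda_i)\langle[T_p,B_p]u_i,u_i\rangle\bigg)^2
\le4\bigg(\sum_{i=1}^k\sum_{p=1}^ng(\lambda_i)\langle[A,B_p]u_i,B_pu_i\rangle\bigg)\\
\times\bigg(\sum_{i=1}^k\sum_{p=1}^n\frac{f(\lambda_i)^2}{g(\lambda_i)(\lambda_{k+1}-\lambda_i)}\|T_pu_i\|^2\bigg).
\end{multline}
\end{theorem}

We denote the three sums in \eqref{ineq} by $S_f$, $S_g$, $S_h$, so that the claim is $S_f^2\le4S_gS_h$.

\begin{proof}
Let $f_i,g_i,h_i$ be the values of $f,g,h$ at $\lambda_i$ for $i\le k$, and let $f_i=g_i=h_i=0$ for $i>k$. Put $w_{ij}=(g_i-g_j)(\lambda_j-\lambda_i)$. Then
\begin{equation}\label{pair}
(f_i-f_j)^2\le w_{ij}\,(h_i+h_j)\qquad\text{for all }i,j.
\end{equation}
Indeed, both sides are symmetric in $i,j$. For $i,j\le k$ this is \eqref{cond}, for $i,j>k$ both sides vanish, and for $i\le k<j$ the right side is $f_i^2(\lambda_j-\lambda_i)/(\lambda_{k+1}-\lambda_i)\ge f_i^2$. It follows that $w_{ij}\ge0$, since $h_i+h_j>0$ unless $i,j>k$, in which case $w_{ij}=0$.

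Let $b^p_{ij}=\langle B_pu_i,u_j\rangle$ and $t^p_{ij}=\langle T_pu_i,u_j\rangle$. Parseval's identity gives the absolutely convergent expansions
\begin{align*}
\langle[T_p,B_p]u_i,u_i\rangle&=-2\re\langle B_pu_i,T_pu_i\rangle=-2\sum_j\re\big(b^p_{ij}\overline{t^p_{ij}}\big),\\
\langle[A,B_p]u_i,B_pu_i\rangle&=\langle(A-\lambda_i)B_pu_i,B_pu_i\rangle=\sum_j(\lambda_j-\lambda_i)|b^p_{ij}|^2,\\
\|T_pu_i\|^2&=\sum_j|t^p_{ij}|^2 .
\end{align*}
Multiply them by $f_i$, $g_i$, $h_i$ respectively and sum over $p$ and all $i$. Only $k$ values of $i$ contribute, so the terms may be rearranged. Since $b^p_{ji}=\overline{b^p_{ij}}$ and $t^p_{ji}=-\overline{t^p_{ij}}$, exchanging $i$ and $j$ and averaging yields
\begin{gather*}
S_f=-\sum_{p,i,j}(f_i-f_j)\re\big(b^p_{ij}\overline{t^p_{ij}}\big),\\
2S_g=\sum_{p,i,j}w_{ij}|b^p_{ij}|^2,\qquad
2S_h=\sum_{p,i,j}(h_i+h_j)|t^p_{ij}|^2 .
\end{gather*}
By \eqref{pair} and the Cauchy--Schwarz inequality,
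\[
|S_f|\le\sum_{p,i,j}\sqrt{w_{ij}}\,|b^p_{ij}|\cdot\sqrt{h_i+h_j}\,|t^p_{ij}|\le\sqrt{2S_g}\,\sqrt{2S_h}.\qedhere
\]
\end{proof}

\begin{remark}
The following extensions are announced in \cite[Remark 2.1]{IM}. They come from the same argument.
\begin{itemize}
\item The weights need only be defined, positive and subject to \eqref{cond} at $\lambda_1,\dots,\lambda_k$. In particular, the condition $\lambda_1>0$, implicit in Definition \ref{def}, plays no role.
\item In the hypothesis and the conclusion, $\lambda_{k+1}$ may be replaced by any $z$ such that $\lambda_i<z$ for $i\le k$ and $\lambda_j\ge z$ for all remaining indices $j$, if there are any. Nothing else about $\lambda_{k+1}$ was used.
\item The spectrum need not be discrete. Suppose that $u_1,\dots,u_k$ are orthonormal eigenvectors with eigenvalues below $z$, and that $A\ge z$ on their orthogonal complement in $\mathcal D$. Let $P$ be the orthogonal projection onto the finite-dimensional space $V\subset\mathcal D$ spanned by the $u_i$ and the $B_pu_i$. Apply the previous item to the operators $PA$, $PB_p$, $PT_p$ on $V$. As $B_pu_i\in V$, this compression changes neither $S_f$ nor $S_g$, and it can only decrease $S_h$. Since $S_g\ge0$, the inequality for $A$ follows.
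\end{itemize}
\end{remark}

The proof treats each pair of indices on its own. Testing on a single pair therefore shows that nothing has been lost.

\begin{proposition}
Let $f,g$ be positive functions on $]0,\lambda[$. Suppose that \eqref{ineq} holds with $\mathcal H=\mathbb C^3$, $n=1$ and $k=2$ whenever $0<\lambda_1<\lambda_2<\lambda_3=\lambda$. Then $(f,g)\in\Im_\lambda$. Moreover, there is no couple in $\Im_\lambda$ for which the constant $4$ can be lowered.
\end{proposition}

\begin{proof}
Given $0<x<y<\lambda$, let $A$ have eigenvalues $x,y,\lambda$, and set
\[
Bu_1=u_2,\quad Bu_2=u_1,\quad Tu_1=-u_2,\quad Tu_2=u_1,\quad Bu_3=Tu_3=0.
\]
Then
\[
S_f=2\big(f(x)-f(y)\big),\quad S_g=\big(g(x)-g(y)\big)(y-x),\quad S_h=h(x)+h(y),
\]
so \eqref{ineq} is exactly \eqref{cond}. If $u_2$ and $u_3$ are interchanged in the definition of $B$ and $T$, we get $S_f=2f(x)$, $S_g=g(x)(\lambda-x)$ and $S_h=h(x)$. Hence $S_f^2=4S_gS_h>0$.
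\end{proof}

\section{Application to the polyharmonic problem}\label{sec:poly}

For completeness we return to \eqref{pol}. The results of this section are known \cite[Section 3]{IM}, and the commutator computation goes back to Hook \cite{Hook}.

\begin{corollary}
If the eigenvalues of \eqref{pol} satisfy $\lambda_{k+1}>\lambda_k$, then for every $(f,g)\in\Im_{\lambda_{k+1}}$,
\begin{equation}\label{poly}
\bigg(\sum_{i=1}^kf(\lambda_i)\bigg)^2\le C_{n,l}\bigg(\sum_{i=1}^kg(\lambda_i)\lambda_i^{\frac{l-1}{l}}\bigg)\bigg(\sum_{i=1}^kh(\lambda_i)\lambda_i^{\frac1l}\bigg).
\end{equation}
\end{corollary}

\begin{proof}
Take $A=(-\Delta)^l$ on $\mathcal D=H^{2l}(\Omega)\cap H^l_0(\Omega)$, with $B_p=x_p$ and $T_p=\partial_p$. Then $[T_p,B_p]=1$. Extend $u_i$ by zero and let $\widehat u_i$ be its unitary Fourier transform. For integers $0\le r\le l$, H\"older's inequality gives
\[
\langle(-\Delta)^ru_i,u_i\rangle=\int_{\R^n}|\xi|^{2r}|\widehat u_i|^2\le\bigg(\int_{\R^n}|\xi|^{2l}|\widehat u_i|^2\bigg)^{r/l}=\lambda_i^{r/l}.
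\]
The case $r=1$ reads $\sum_p\|T_pu_i\|^2\le\lambda_i^{1/l}$. Next, from $[A,x_p]=-2l(-\Delta)^{l-1}\partial_p$ we get $\sum_p[x_p,[A,x_p]]=2l(2l+n-2)(-\Delta)^{l-1}$. The case $r=l-1$ therefore gives
\[
\sum_p\langle[A,B_p]u_i,B_pu_i\rangle=\frac12\sum_p\langle[x_p,[A,x_p]]u_i,u_i\rangle\le l(2l+n-2)\lambda_i^{\frac{l-1}{l}}.
\]
Inserting these bounds in \eqref{ineq} proves \eqref{poly}.
\end{proof}

With $s=\lambda_{k+1}-x$, consider the three choices
\[
(f,g,h)=(1,1,s^{-1}),\qquad(s,s^{1/2},s^{1/2}),\qquad(s^2,s^2,s).
\]
Each satisfies \eqref{cond} with equality. The first two turn \eqref{poly} into \eqref{hook} and \eqref{wucao}. For the third, we use the Chebyshev-type inequality \cite[Lemma 1]{CIM}: if $a_i,b_i,c_i\ge0$, with $(a_i)$ nonincreasing and $(b_i)$, $(c_i)$ nondecreasing, then
\[
\sum_ia_i^2b_i\sum_ia_ic_i\le\sum_ia_i^2\sum_ia_ib_ic_i .
\]
Taking $a_i=\lambda_{k+1}-\lambda_i$, $b_i=\lambda_i^{(l-1)/l}$ and $c_i=\lambda_i^{1/l}$, we pass from \eqref{poly} to \eqref{cim}, which is \eqref{yang} when $l=1$.

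The applications to the Kohn Laplacian in \cite[Section 4]{IM} use Theorem \ref{main} only through its statement, and we do not repeat them.

\end{document}
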